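\documentclass[10pt,DIV=11,a4paper]{scrartcl}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\hypref}[1]{\textbf{(H\ref{#1})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fsL}{\mathrm{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\X}{\vec{X}}
\newcommand{\Xt}{\vec{X}^{t}}
\newcommand{\cyl}{C^{X_0}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divergence}{div}

\title{A short proof of the weak Harnack inequality for rough
  hypoelliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
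\maketitle

\begin{abstract}
  Dietert and Hirsch showed that estimates for a smooth hypoelliptic
  operator imply a supremum bound and a weak Harnack inequality for its
  rough counterparts. We give a simpler proof of both theorems, for the
  same range of unbounded coefficients. The supremum bound comes from one
  reverse H\"older inequality for a weighted measure, without level sets
  or nested cylinders. The weak Harnack inequality then follows by testing
  the equation for the logarithm with a single weight.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A kinetic density \(f(t,x,v)\) that is transported in the position \(x\)
and diffuses in the velocity \(v\) solves
\begin{equation}\label{eq:kinetic}
  \partial_t f+v\cdot\nabla_x f=\nabla_v\cdot(a\nabla_v f).
\end{equation}
When \(a\) is the identity, Kolmogorov's fundamental solution \cite{Kol}
shows that \(f\) is smooth in all variables. H\"ormander \cite{Hor}
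explained this effect through commutators of vector fields. In nonlinear
models, however, \(a\) depends on \(f\) and is only known to be
measurable. One then needs an analogue of the theory of De~Giorgi
\cite{DG} and Nash \cite{Nash}. For \eqref{eq:kinetic} such a theory was
developed in \cite{PP,WZ,GIMV,GI,GM}, among other works.

Dietert and Hirsch \cite{DH} separated the hypoellipticity from the
roughness. For general vector fields, they assume estimates on the smooth
operator and deduce a supremum bound and a weak Harnack inequality for the
rough one. This note gives a shorter proof of their two theorems.

\subsection{General setting and main results}

The setting, the hypotheses and the theorems below are those of
\cite{DH}. Let \(\tilde X_0,X_1,\dots,X_m\) be smooth vector fields on
\(\R^{1+n}\ni(t,x)\) that differentiate only in \(x\). Put
\(X_0=\partial_t+\tilde X_0\) and \(X_i^t=-X_i^*\), so that
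\[
  X_0^th=\partial_th+\divergence(h\tilde X_0),\qquad
  X_i^th=\divergence(hX_i)\quad(1\le i\le m).
\]
We abbreviate \(\X h=(X_1h,\dots,X_mh)\) and \(\Xt F=\sum_iX_i^tF^i\).
The smooth operator is \(X_0-L_0\) with \(L_0=\Xt\X\). The cylinder
\(\cyl_{s,r}(t_0,x_0)\) consists of the points with
\(t_0-s<t\le t_0\) whose integral curve of \(X_0\) meets
\(\{t_0\}\times B_r(x_0)\).

The first hypothesis says that the smooth problem gains integrability.

\begin{hypothesis}\label{h:gain}
  Let \(\Omega_t=(t_1,t_2]\times O\) and
  \(\Omega_t^\ext=(t_1,t_2]\times O^\ext\), where \(O\) is a ball and
  \(O^\ext\supset O\) is a ball or \(\R^n\). Let \(L_0^\ext\) be a
  possibly degenerate elliptic operator in divergence form, without lower
  order terms, that equals \(L_0\) on \(\Omega_t\). There are
  \(1\le\gamma_0\le\gamma_1\le2<p_1<\infty\) and \(C_0\) with the
  following property. For \(t_\init\in(t_1,t_2)\) and
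  \(G\in\fsL^{\gamma_0}\), \(F\in\fsL^{\gamma_1}\) supported in
  \(\Omega_t\cap\{t\ge t_\init\}\), there is a function \(w\) with
  \[
    (X_0-L_0^\ext)w\ge G+\Xt F
    \quad\text{in }\Omega_t^\ext\cap\{t>t_\init\}
  \]
  that is nonnegative on the parabolic boundary of this set and satisfies
  \[
    \|w\|_{\fsL^{p_1}(\Omega_t\cap\{t>t_\init\})}
    \le C_0\big(\|G\|_{\fsL^{\gamma_0}}+\|F\|_{\fsL^{\gamma_1}}\big).
  \]
\end{hypothesis}

We need this only for bounded \(F\) and \(G\). As in \cite{DH}, \(w\) is a
supersolution in the energy sense, so that the weak maximum principle
applies. For \(O^\ext=\R^n\) this includes the usual control at infinity.

The rough operator is
\begin{equation}\label{eq:P}
  Pu=X_0u-\Xt A-B,\qquad
  A=a\X u+bu-f,\qquad B=c\cdot\X u+du-g.
\end{equation}
Its coefficients are measurable. The matrix \(a\) need not be symmetric,
and it satisfies \(a\xi\cdot\xi\ge\lambda|\xi|^2\) and
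\(|a^{ij}|\le\Lambda/n\) for a constant \(\lambda>0\) and a function
\(\Lambda(t,x)\).

Sub- and supersolutions are weak ones. Thus \(u\) lies in the space
\(\mathrm{H}^1_{\mathrm{hyp}}=\{u\in\fsL^2:\X u\in\fsL^2\}\), and
\(X_0u\) lies in its dual. So that the equation can be tested with bounded
functions of this space, it is understood that \(A\in\fsL^2_\loc\) and
\(B\in\fsL^1_\loc\); see Remark~\ref{rem:flux}. Suprema and pointwise
bounds are meant up to null sets.

\begin{thm}[Supremum bound]\label{thm:sup}
  Let \(0<s<S\) and \(0<r<R\), and assume \hypref{h:gain} on a domain
  \(\Omega_t\) that contains the closure of \(Q=\cyl_{S,R}(t_0,x_0)\).
  Let \(2<p_0<p_1\) and
  \begin{align*}
    \frac1{q_\Lambda}&\le\min\Big\{\frac12-\frac1{p_0},
      \frac1{\gamma_1}-\frac12\Big\},&
    \frac1{q_b}&\le\min\Big\{\frac12\Big(\frac1{\gamma_0}-\frac1{p_0}\Big),
      \frac12-\frac1{p_0}\Big\},\\
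    \frac1{q_c}&\le\min\Big\{\frac12-\frac1{p_0},
      \frac1{\gamma_0}-\frac12\Big\},&
    \frac1{q_d}&\le\min\Big\{\frac1{\gamma_0}-\frac1{p_0},
      1-\frac2{p_0}\Big\}.
  \end{align*}
  Put \(\beta=2p_0p_1/(p_1-p_0)\). There is a constant \(C_S\), depending
  on the rough coefficients only through \(\lambda\), such that
  \(Pu\le0\) in \(Q\) implies
  \[
    \sup_{\cyl_{s,r}(t_0,x_0)}u\le C_S(1+\delta_S)^\beta
    \big(\|u\|_{\fsL^1(Q)}+\|f\|_{\fsL^{q_b}(Q)}
    +\|g\|_{\fsL^{q_d}(Q)}\big),
  \]
  where
  \(\delta_S=\|\Lambda\|_{\fsL^{q_\Lambda}(Q)}+\|b\|_{\fsL^{q_b}(Q)}
  +\|c\|_{\fsL^{q_c}(Q)}+\|d\|_{\fsL^{q_d}(Q)}\).
\end{thm}

For the weak Harnack inequality all cylinders have the base point
\((0,x_0)\), which we omit, and we write
\(Q^-=\cyl_{1,1}\cap\{t\le-2/3\}\). Two more properties of the smooth
problem are assumed.

\begin{hypothesis}\label{h:cutoff}
  For each \(R>1\) there are bounded domains
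  \(\cyl_{1,2}\subset\tilde\Sigma_R\subset\Sigma_R\subset[-1,0]\times\R^n\)
  and smooth functions \(\tilde\eta_R,\eta_R\) with values in \([0,1]\),
  supported in \(\tilde\Sigma_R\) and \(\Sigma_R\) respectively, such that
  \(\tilde\eta_R=1\) on \(\cyl_{1,1}\), \(\eta_R=1\) on
  \(\tilde\Sigma_R\), and
  \[
    X_0\tilde\eta_R=X_0\eta_R=0,\qquad
    |\X\tilde\eta_R|\le1,\qquad|\X\eta_R|\le1,\qquad
    |L_0\tilde\eta_R|\le\frac mR.
  \]
\end{hypothesis}

\begin{remark}
  In \cite{DH} the last condition is written
  \(\|\X\X\tilde\eta_R\|_\infty\le1/R\). It serves there to bound the
  second order term produced by an integration by parts. That term is
  \(\sum_iX_i^tX_i\tilde\eta_R\), and we read the condition accordingly.
  For divergence free fields there is no ambiguity. If the divergences are
  bounded, the reading \(|X_iX_i\tilde\eta_R|\le1/R\) works as well.
  Indeed, Landau's inequality
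  \(\|h'\|_\infty^2\le2\|h\|_\infty\|h''\|_\infty\) along the integral
  curves of \(X_i\) then gives \(|L_0\tilde\eta_R|\lesssim R^{-1/2}\), and
  our proof yields both theorems with \(2\beta\) in place of \(\beta\).
\end{remark}

\begin{hypothesis}\label{h:dual}
  There are \(\theta,\mu_0,M>0\), \(p_2\ge2\) and constants \(C_d(R)\)
  such that, for every \(E\subset Q^-\) with \(|E|\ge\theta|Q^-|\), the
  dual problem
  \[
    (X_0^t-L_0)w=\ind_E\quad\text{in }(-1,0]\times\R^n,\qquad
    w(-1,\cdot)=0
  \]
  has a solution \(w\ge0\) with \(w\ge\mu_0\) on \(\cyl_{1/2,2}\) and
  \[
    \|w\|_{\fsL^1((-1,0)\times\R^n)}\le M,\qquad
    \|w\|_{\fsL^{p_2}(\Sigma_R)}+\|\X w\|_{\fsL^{p_2}(\Sigma_R)}\le C_d(R)
    \quad\text{for all }R>1.
  \]
\end{hypothesis}

\begin{thm}[Weak Harnack inequality]\label{thm:harnack}
  Let the assumptions of Theorem~\ref{thm:sup} hold for
  \(Q=\cyl_{1/2,2}\), assume \hypref{h:cutoff} and \hypref{h:dual}, and
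  let \(1/\bar q_2+1/p_2=1/2\). There is a constant \(C_R\) such that for
  all \(\delta_S,\Delta>0\) there are \(\mu,\epsilon>0\) with the
  following property. Let \(R=C_R(1+\delta_S)^\beta\) and let \(u\ge0\)
  satisfy \(Pu\ge0\) in \(\Sigma_R\), where
  \begin{gather*}
    \|\Lambda\|_{\fsL^{q_\Lambda}(Q)}+\|c\|_{\fsL^{q_c}(Q)}\le\delta_S,
    \qquad
    \|\Lambda\|_{\fsL^{\bar q_2}(\Sigma_R)}
    +\|c\|_{\fsL^{\bar q_2}(\Sigma_R)}\le\Delta,\\
    \|f-bu\|_{\fsL^{q_b}(\Sigma_R)}+\|g-du\|_{\fsL^{q_d}(\Sigma_R)}
    \le\epsilon.
  \end{gather*}
  If \(E=\{u\ge1\}\cap Q^-\) has measure at least \(\theta|Q^-|\), then
  \(u\ge\mu\) in \(\cyl_{1/3,1}\).
\end{thm}

Section~\ref{sec:prelim} collects two tools. Theorem~\ref{thm:sup} is
proved in Section~\ref{sec:sup} and Theorem~\ref{thm:harnack} in
Section~\ref{sec:harnack}. Appendix~\ref{sec:spaces} contains the
mollification argument that justifies the computations for weak solutions.

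\subsection{Application to hypoelliptic operators}

The hypotheses involve only the smooth operator, and we add nothing to
their verification. For \eqref{eq:kinetic} they can be checked with the
fundamental solution. Under the commutator condition, H\"ormander's
estimate gives \hypref{h:gain} with \(\gamma_0=\gamma_1=2\). We refer to
\cite[Section~1.3 and Appendix~B]{DH} for these points and for the passage
to H\"older continuity in the kinetic case.

\subsection{Comparison with literature}

The only earlier proof that we know in this generality is the one in
\cite{DH}. There, Theorem~\ref{thm:sup} rests on a gain of integrability
for mollified truncations on nested cylinders. A first iteration lowers
the norm on the right to \(\fsL^1\). After a separate initial bound, a
De~Giorgi iteration over levels, mollification widths and cylinders gives
the result. We use one fixed cutoff \(\zeta\) instead. For the measure
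\(\zeta^{-\beta}\,\dd t\,\dd x\), the gain of integrability becomes a
reverse H\"older inequality with no change of domain. Multiplying these
inequalities gives the theorem, including the \(\fsL^1\) norm and the
polynomial dependence on \(\delta_S\).

The ingredients of this argument are classical. The iteration over powers
is Moser's \cite{Moser}, and sources are absorbed into the coefficients as
in Aronson and Serrin \cite{AS}. Powers of a fixed cutoff are used as
weights for parabolic equations in Lieberman's book \cite{Lieb}. Gaining
integrability by comparison with the smooth operator goes back to Pascucci
and Polidoro \cite{PP}, and in the present abstract form to \cite{DH}.

For Theorem~\ref{thm:harnack} we keep three ideas used in \cite{DH}: the
logarithmic transform (see also \cite{Nash,Moser,WZ,GI}), the dual
solution \(w\), and the wide cutoff \(\tilde\eta_R\). That paper proves an
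energy estimate for the logarithm and then inserts it into a duality
estimate. We replace the two by one computation, whose weight is a version
of \(w\) bounded from above and below. Absorbing the rough terms directly
against a weight follows the logarithmic estimates of Nash and Moser.
Kinetic versions of those estimates are in \cite{DMNZ,DN}. The upper bound
on our weight also lets us control the sources by exactly the norms that
appear in the statement.

For Kolmogorov operators with bounded diffusion matrix there are further
proofs based on trajectories. They continue with the intermediate value
lemma \cite{GM,ADGLMR} or with the Bombieri--Giusti lemma \cite{DMNZ}.
They reach stronger conclusions in that case, but they use the explicit
geometry and do not apply under \hypref{h:gain}--\hypref{h:dual} alone.

\section{Preliminaries}\label{sec:prelim}

Domains are relatively open in a time slab. In particular, a compact
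subset of a cylinder may touch its top. We use freely the identity
\(\Xt(hF)=h\,\Xt F+F\cdot\X h\). An inequality
\begin{equation}\label{eq:adm}
  X_0h\le\Xt F+H
\end{equation}
is called \emph{admissible} if it holds in distributions with
\(h,\X h,F\in\fsL^2_\loc\) and \(H\in\fsL^1_\loc\). Such inequalities obey
the expected rules of calculus, which are proved in
Appendix~\ref{sec:spaces}.

\begin{lemma}[Chain and product rule]\label{lem:rules}
  \textup{(i)} Let \eqref{eq:adm} be admissible. Let \(\Phi\) be \(C^2\)
  on a closed interval containing the range of \(h\), with \(\Phi'\ge0\)
  and with \(\Phi',\Phi''\) bounded. Then we have the admissible
  inequality
  \[
    X_0\Phi(h)\le\Xt\big(\Phi'(h)F\big)+\Phi'(h)H-\Phi''(h)\,F\cdot\X h.
  \]
  \textup{(ii)} For \(k=1,2\) let \(X_0h_k\le\Xt F_k+H_k\) be admissible,
  with \(0\le h_k\in\fsL^p_\loc\) and \(H_k\in\fsL^{p'}_\loc\) for some
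  \(p\in[2,\infty]\). Then, in distributions,
  \[
    X_0(h_1h_2)\le\Xt(h_2F_1+h_1F_2)+h_2H_1+h_1H_2
    -F_1\cdot\X h_2-F_2\cdot\X h_1.
  \]
\end{lemma}

Hypothesis~\ref{h:gain} enters only through the following substitute for
the Sobolev inequality.

\begin{lemma}\label{lem:sobolev}
  Let \(Q\) be as in Theorem~\ref{thm:sup}. Let \(z,\X z\in\fsL^2\),
  \(F\in\fsL^{\gamma_1}\) and \(G\in\fsL^{\gamma_0}\) have compact support
  in \(Q\), and suppose \(X_0z\le\Xt F+G\). Then
  \[
    \|z_+\|_{p_1}\le C_0\big(\|G\|_{\gamma_0}+\|F-\X z\|_{\gamma_1}\big).
  \]
\end{lemma}

\begin{proof}
  By mollification (Appendix~\ref{sec:spaces}) we may assume that
  \(z,F,G\) are smooth for \(t\le t_0\). Take \(w\) from \hypref{h:gain}
  for \(t_\init=t_0-S\) and the data \(G\) and \(F-\X z\), extended by
  zero. For \(t<t_0\) we have \((X_0-L_0^\ext)(z-w)\le0\), and
  \(z-w\le0\) on the parabolic boundary. Testing with \((z-w)_+\) and
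  applying Gronwall's lemma gives \(z\le w\).
\end{proof}

All lower order terms will be measured with the one exponent \(q>2\) given
by
\begin{equation}\label{eq:q}
  \frac1q=\min\Big\{\frac12\Big(\frac1{\gamma_0}-\frac1{p_0}\Big),
  \frac12-\frac1{p_0}\Big\}.
\end{equation}
The conditions on \(q_b\) and \(q_d\) say that \(q_b\ge q\) and
\(q_d\ge q/2\). Averaging the two upper bounds for \(1/q_c\) shows that
\(q_c\ge q\). In the same way \(q_\Lambda\ge q\), because
\(\gamma_0\le\gamma_1\).

\section{Local supremum bound}\label{sec:sup}

We work under the assumptions of Theorem~\ref{thm:sup}, with norms taken
over \(Q\) and \(K=1+\delta_S\). Fix a smooth \(\zeta:Q\to[0,1]\) with
compact support. Implicit constants may depend on the smooth problem, on
\(Q\), \(\lambda\) and the exponents, and on an upper bound for
\(\|\X\zeta\|_\infty+\|X_0\zeta\|_\infty\). We prove the theorem in the
following weighted form.

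\begin{prop}\label{prop:sup}
  Let \(X_0u\le\Xt A+B\) be admissible in \(Q\), with \(A,B\) as in
  \eqref{eq:P} and \(u_+\in\fsL^{p_0}_\loc\). Then
  \[
    \zeta^{\beta+1}u\lesssim
    K^\beta\big(\|\zeta u_+\|_1+\|f\|_q+\|g\|_{q/2}\big).
  \]
\end{prop}

After dividing \(u,f,g\) by any number larger than the bracket, we may
assume that the bracket is at most \(1\), and we have to show
\(\zeta^{\beta+1}u\lesssim K^\beta\). Put \(\jb u=\sqrt{1+u^2}\) and
\[
  W=1+\Lambda+|b|+|c|+|f|+(|d|+|g|)^{1/2}.
\]
Then \(|bu-f|\le W\jb u\), \(|du-g|\le W^2\jb u\) and
\(\|W\|_q\lesssim K\). By \eqref{eq:q} and the conditions on \(q_\Lambda\)
and \(q_c\), H\"older's inequality gives
\begin{equation}\label{eq:holder}
  \begin{gathered}
    \|Wh\|_2\lesssim K\|h\|_{p_0},\qquad
    \|W^2h\|_{\gamma_0}\lesssim K^2\|h\|_{p_0},\\
    \|(1+\Lambda)h\|_{\gamma_1}+\|(\Lambda+|c|)h\|_{\gamma_0}
    \lesssim K\|h\|_2.
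  \end{gathered}
\end{equation}

\begin{lemma}[Gain of integrability]\label{lem:gain}
  Let \(\Phi\in C^2(\R)\) be convex with \(\Phi(-\infty)=0\), and put
  \(V=\Phi(u)+\jb u\Phi'(u)+\jb u^2\Phi''(u)\). Then, uniformly in
  \(\Phi\) and \(\gamma>2\),
  \[
    \|\zeta^\gamma\Phi(u)\|_{p_1}
    \lesssim\gamma^2K^2\,\|\zeta^{\gamma-2}V\|_{p_0}.
  \]
\end{lemma}

\begin{proof}
  We have \(\Phi(z)=\int_{-\infty}^z(z-s)\Phi''(s)\,\dd s\). Multiplying
  \(\Phi''\) by cutoffs that increase to \(1\) and using monotone
  convergence, we may assume that \(\Phi''\) has compact support. Then
  \(V\) is bounded by a multiple of \(1+u_+\), so \(V\in\fsL^{p_0}_\loc\).

  Let \(v=\Phi(u)\) and \(F=\Phi'(u)A\). Since
  \(-A\cdot\X u\le|bu-f|^2/(4\lambda)\), the chain rule gives
  \begin{equation}\label{eq:v}
    X_0v\le\Xt F+H,\qquad|F-a\X v|\le WV,\qquad
    H=|c||\X v|+\Big(1+\frac1{4\lambda}\Big)W^2V.
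  \end{equation}
  Here \(H\in\fsL^{p_0'}_\loc\), because \(1/q\le1/2-1/p_0\). We express
  all terms through
  \[
    D=\zeta^{\gamma-1}|\X v|\in\fsL^2,\qquad
    Z=\gamma\,\zeta^{\gamma-2}V\in\fsL^{p_0}.
  \]

  \minisec{Step 1: energy estimate}
  By the product rule,
  \(\frac12X_0(v^2)+F\cdot\X v\le\Xt(vF)+vH\). Test this with
  \(\rho=\zeta^{2\gamma-2}\). The boundary term at \(t_0\) has a
  favourable sign, so
  \[
    \int\rho\,F\cdot\X v\le
    \int\Big(\rho vH-vF\cdot\X\rho+\frac12v^2X_0^t\rho\Big).
  \]
  The integrand on the left is at least \(\lambda D^2-WZD\). As
  \(v\le V\) and
  \(|\X\rho|+|X_0^t\rho|\lesssim\gamma\zeta^{2\gamma-3}\), the integrand
  on the right is \(\lesssim WZD+W^2Z^2\). Young's inequality and
  \eqref{eq:holder} give
  \begin{equation}\label{eq:energy}
    \|D\|_2\lesssim\|WZ\|_2\lesssim K\|Z\|_{p_0}.
  \end{equation}

  \minisec{Step 2: use of the smooth problem}
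  By \eqref{eq:v}, the function \(z=\zeta^\gamma v\) satisfies
  \(X_0z\le\Xt(\zeta^\gamma F)+G\) with
  \(G=\zeta^\gamma H-F\cdot\X(\zeta^\gamma)+vX_0(\zeta^\gamma)\). Moreover
  \[
    |\zeta^\gamma F-\X z|\lesssim(1+\Lambda)D+WZ,\qquad
    |G|\lesssim\gamma(\Lambda+|c|)D+W^2Z.
  \]
  Lemma~\ref{lem:sobolev}, \eqref{eq:holder} and \eqref{eq:energy} now
  yield
  \[
    \|z\|_{p_1}\lesssim\gamma K\|D\|_2+K^2\|Z\|_{p_0}
    \lesssim\gamma K^2\|Z\|_{p_0}.\qedhere
  \]
\end{proof}

The lemma improves the exponent at the price of two powers of \(\zeta\).
The identity \(\beta/p_0-\beta/p_1=2\) lets us hide this price in the
measure.

\begin{proof}[Proof of Proposition~\ref{prop:sup}]
  Let \(y(z)=z+\jb z\), so that \(z_+\le y\le1+2z_+\) and
  \(y'=y/\jb z\). For \(j\ge1\) the function \(\Phi=y^j\) vanishes at
  \(-\infty\) and satisfies
  \[
    \jb z\Phi'=j\Phi,\qquad
    \jb z^2\Phi''=j\Big(j-\frac z{\jb z}\Big)\Phi\in[0,2j^2\Phi].
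  \]
  Hence Lemma~\ref{lem:gain} applies with \(V\le4j^2y(u)^j\). On
  \(\{\zeta>0\}\) define
  \[
    U=\zeta^{\beta+1}y(u),\qquad\dd\nu=\zeta^{-\beta}\,\dd t\,\dd x.
  \]
  Choose \(\gamma=(\beta+1)j-\beta/p_1\), so that
  \(\gamma-2=(\beta+1)j-\beta/p_0>0\). The lemma then becomes the reverse
  H\"older inequality
  \begin{equation}\label{eq:reverse}
    \|U\|_{\fsL^{jp_1}(\nu)}\le(Cj^4K^2)^{1/j}\,\|U\|_{\fsL^{jp_0}(\nu)}
    \qquad\text{for all }j\ge1.
  \end{equation}
  Apply it successively with \(j=(p_1/p_0)^k\), \(k\ge0\). Along this
  sequence \(\sum j^{-1}\log j<\infty\) and \(\sum2/j=\beta/p_0\), so
  \[
    \|U\|_\infty\lesssim K^{\beta/p_0}\|U\|_{\fsL^{p_0}(\nu)}
    \le K^{\beta/p_0}\|U\|_\infty^{1-1/p_0}\|U\|_{\fsL^1(\nu)}^{1/p_0}.
  \]
  The middle term is finite because \(u_+\in\fsL^{p_0}_\loc\). We may
  therefore divide, and obtain
  \[
    \zeta^{\beta+1}u\le\|U\|_\infty\lesssim K^\beta\|U\|_{\fsL^1(\nu)}
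    =K^\beta\|\zeta y(u)\|_1\lesssim K^\beta.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
  Since \(X_0u\) lies in the dual of \(\mathrm{H}^1_{\mathrm{hyp}}\), we
  can write \(X_0u=\Xt F+G\) with \(F,G\in\fsL^2\). The same is then true
  of \(\pm\xi u\) for any cutoff \(\xi\), so Lemma~\ref{lem:sobolev} gives
  \(u\in\fsL^{p_1}_\loc\). Now apply Proposition~\ref{prop:sup} with
  \(\zeta=1\) on \(\cyl_{s,r}(t_0,x_0)\).
\end{proof}

\section{Weak Harnack inequality}\label{sec:harnack}

We now prove Theorem~\ref{thm:harnack}. Besides \(R\), the proof has one
parameter \(0<\kappa\le\min\{1,1/\mu_0\}\), which is fixed at the end. We
take
\[
  \epsilon=e^{-1/\kappa^2},\qquad\mu=\sqrt\epsilon.
\]
Constants \(C\) depend only on the smooth problem, \(\lambda\) and the
exponents. Constants \(C'\) may also depend on \(R\) and \(\Delta\), but
not on \(\kappa\). We drop the index \(R\) from the cutoffs.

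\minisec{The logarithm}
For \(z\ge0\) let
\[
  \Psi(z)=\kappa^2\log\frac{1+z}{\epsilon+z}.
\]
This function is positive and strictly decreasing, and
\[
  \Psi(0)=1,\quad\Psi(\mu)=\frac12,\quad\Psi(1)\le\kappa^2,\qquad
  |\Psi'|\le\frac{\kappa^2}\epsilon,\quad
  \frac{(\Psi')^2}{\kappa^2}\le\Psi''\le\frac{\kappa^2}{\epsilon^2}.
\]
Thus \(v=\Psi(u)\) takes values in \([0,1]\) and is at most \(\kappa^2\)
on \(E\). Our aim is to show \(v\le1/2\) in \(\cyl_{1/3,1}\).

Apply the chain rule to \(-u\), and use
\(A\cdot\X u\ge\frac\lambda2|\X u|^2-\frac1{2\lambda}|f-bu|^2\). This
gives the admissible inequality
\begin{equation}\label{eq:log}
  X_0v\le\Xt(a\X v-\tilde f)+c\cdot\X v-\tilde g
  -\frac\lambda{2\kappa^2}|\X v|^2
\end{equation}
in \(\Sigma_R\), where \(\tilde f=\Psi'(u)(f-bu)\) and
\(\tilde g=\Psi'(u)(g-du)-\frac1{2\lambda}\Psi''(u)|f-bu|^2\). The bounds
on \(\Psi'\) and \(\Psi''\) and the smallness assumption imply
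\begin{equation}\label{eq:sources}
  \|\tilde f\|_{\fsL^q(\Sigma_R)}+\|\tilde g\|_{\fsL^{q/2}(\Sigma_R)}
  \le C'\kappa^2.
\end{equation}

\minisec{The weight}
Let \(w\) be the solution from \hypref{h:dual} for the set \(E\), and put
\[
  \varphi=\tilde\eta\,\omega+\kappa\eta^2,\qquad
  \omega=T(w)=\frac w{1+\kappa w}.
\]
Then \(\kappa\eta^2\le\varphi\le2/\kappa\). The lower bound will absorb
the rough coefficients, and the upper bound will control \(\tilde g\).

This weight still solves the dual problem up to small errors. Indeed
\(0<T'\le1\), \(|T''|\le2\kappa\) and \(|T-wT'|\le\kappa w^2\). The chain
rule applied to \(X_0w=L_0w+\ind_E-w\divergence\tilde X_0\) therefore
gives
\[
  X_0^t\omega\le L_0\omega+\ind_E
  +\kappa\big(2|\X w|^2+w^2|\divergence\tilde X_0|\big).
\]
With \(J=\tilde\eta\X\omega-\omega\X\tilde\eta\) we have
\(\tilde\eta L_0\omega=\Xt J+\omega L_0\tilde\eta\). By
\hypref{h:cutoff} it follows that
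\begin{equation}\label{eq:weight}
  X_0^t\varphi\le\Xt J+\ind_E+\frac{mw}R+\kappa\sigma,\qquad
  \sigma=2|\X w|^2+(1+w^2)|\divergence\tilde X_0|,
\end{equation}
and \(\|\sigma\|_{\fsL^1(\Sigma_R)}\le C'\). Since \(\eta=1\) on the
support of \(\tilde\eta\), we also have
\begin{equation}\label{eq:size}
  \varphi+|\X\varphi|+|J|\le3\eta\,(1+w+|\X w|).
\end{equation}

\minisec{Testing the logarithm with the weight}
Both \(v\) and \(\varphi\) are bounded and nonnegative, so the product
rule applies to \eqref{eq:log} and \eqref{eq:weight}. Integrating in \(x\)
over the time slices of \(\Sigma_R\), we find, in distributions on
\((-1,0)\),
\begin{align*}
  \frac{\dd}{\dd t}\int v\varphi
  &\le\int\Big((\varphi c-J)\cdot\X v-a\X v\cdot\X\varphi
    -\frac\lambda{2\kappa^2}\varphi|\X v|^2\Big)\\
  &\quad+\int\big(\tilde f\cdot\X\varphi-\tilde g\varphi
    +v\ind_E+\kappa v\sigma\big)+\frac mR\int vw.
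\end{align*}
Let \(h=(1+\Lambda+|c|)(1+w+|\X w|)\). By the choice of \(\bar q_2\) we
have \(\|h\|_{\fsL^2(\Sigma_R)}\le C'\). By \eqref{eq:size} and
\(\varphi\ge\kappa\eta^2\), the first integrand is at most
\[
  Ch\,\eta|\X v|-\frac\lambda{2\kappa}\,\eta^2|\X v|^2\le C\kappa h^2.
\]
The second integrand has \(\fsL^1(\Sigma_R)\) norm at most \(C'\kappa\).
This follows from \eqref{eq:sources} with \(q>2\), from
\(\|\X\varphi\|_2\le C'\) and \(\varphi\le2/\kappa\), and from
\(v\le\kappa^2\) on \(E\). The last term has time integral at most
\(mM/R\). Finally
\(\int v\varphi\le\int\tilde\eta w+C'\kappa\), and
\(\int\tilde\eta w\to0\) as \(t\downarrow-1\). Integration in time
therefore gives
\[
  \int v\varphi\,\dd x\le\frac{mM}R+C'\kappa
  \qquad\text{for almost every }t\in(-1,0).
\]
On \(Q=\cyl_{1/2,2}\) we have
\(\varphi\ge T(\mu_0)\tilde\eta\ge\mu_0\tilde\eta/2\). Hence
\begin{equation}\label{eq:l1}
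  \|\tilde\eta v\|_{\fsL^1(Q)}\le\frac CR+C'\kappa.
\end{equation}

\minisec{Conclusion}
Fix a cutoff \(\zeta_0\) with compact support in \(Q\) and \(\zeta_0=1\)
on \(\cyl_{1/3,1}\). The function \(\zeta=\zeta_0\tilde\eta\) also equals
\(1\) there, and \(\X\zeta\) and \(X_0\zeta\) are bounded independently of
\(R\). After dropping the last term of \eqref{eq:log}, we can apply
Proposition~\ref{prop:sup} to the bounded function \(v\), with \(b=d=0\)
and sources \(\tilde f,\tilde g\). By \eqref{eq:sources} and
\eqref{eq:l1},
\[
  v\le(1+\delta_S)^\beta\Big(\frac CR+C'\kappa\Big)
  \qquad\text{in }\cyl_{1/3,1}.
\]
Take \(C_R=4C+1\) and \(R=C_R(1+\delta_S)^\beta\), so that the first term
contributes at most \(1/4\). This fixes \(C'\). Then choose \(\kappa\) so
small that the second term contributes at most \(1/4\). We obtain
\(\Psi(u)\le1/2=\Psi(\mu)\), that is, \(u\ge\mu\) in \(\cyl_{1/3,1}\).
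\qed

\appendix

\section{Notes on function spaces}\label{sec:spaces}

Let \(h^\varepsilon\) denote the mollification of \(h\) in \((t,x)\) by a
nonnegative kernel supported in \(\{t>0\}\). It uses only past values of
\(h\), and so is defined up to the top of a cylinder. We use Friedrichs'
commutator lemma \cite{Fri}, see also \cite[Lemma~II.1]{DL}: if \(Y\) is a
first order differential operator with smooth coefficients and
\(h\in\fsL^p_\loc\) with \(1\le p<\infty\), then
\(Y(h^\varepsilon)-(Yh)^\varepsilon\to0\) in \(\fsL^p_\loc\).

\begin{proof}[Proof of Lemma~\ref{lem:rules}]
  By the commutator lemma, an admissible inequality \eqref{eq:adm} gives
  the pointwise inequality between smooth functions
  \begin{equation}\label{eq:moll}
    X_0h^\varepsilon\le\Xt F^\varepsilon+H^\varepsilon+r_\varepsilon,
  \end{equation}
  where \(r_\varepsilon\to0\) and \(\X h^\varepsilon\to\X h\) in
  \(\fsL^2_\loc\). For (i), multiply \eqref{eq:moll} by
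  \(\Phi'(h^\varepsilon)\ge0\). For (ii), multiply the inequality for each
  factor by the other mollified factor, and add. This proves the two rules
  for the mollified functions, with errors that tend to zero in
  \(\fsL^1_\loc\).

  It remains to pass to the limit, along a subsequence for which the
  mollified functions converge almost everywhere. The factors
  \(\Phi'(h^\varepsilon)\) and \(\Phi''(h^\varepsilon)\), and
  \(h_k^\varepsilon\) if \(p=\infty\), converge boundedly. All other
  factors converge strongly in their Lebesgue spaces. Hence every product
  converges in \(\fsL^1_\loc\). The same limit gives
  \(\X\Phi(h)=\Phi'(h)\X h\).
\end{proof}

In Lemma~\ref{lem:sobolev}, the inequality \eqref{eq:moll} holds for
\(z,F,G\) with \(r_\varepsilon\to0\) in \(\fsL^{\gamma_0}\), because
\(\gamma_0\le\gamma_1\le2\). For small \(\varepsilon\) all supports remain
compact in \(Q\). The smooth case of that lemma applies to
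\(z^\varepsilon\), \(F^\varepsilon\) and \(G^\varepsilon+r_\varepsilon\),
and Fatou's lemma gives the general case.

\begin{remark}\label{rem:flux}
  Under the assumptions of either theorem, the conditions
  \(A\in\fsL^2_\loc\) and \(B\in\fsL^1_\loc\) amount to
  \(a\X u\in\fsL^2_\loc\). This is automatic if \(\Lambda\) or \(\X u\) is
  locally bounded. It serves only to justify the rules of
  Lemma~\ref{lem:rules}, and no constant depends on it. The arguments of
  \cite{DH}, which are given there as a priori estimates, rely on the same
  rules.
\end{remark}

\end{document}
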